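\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\Kps}{M^{\mathrm{Kps}}_{3,4}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}
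\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{On K-polystable degenerations of quartic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abban, Cheltsov, Kasprzyk, Liu and Petracci found K-polystable limits of quartic $3$-folds among the complete intersections $X_{2,2,4}=\{y_0y_1=f,\ g=h=0\}\subset\PP(1^5,2^2)$. We give short proofs of their three main results: (i)~some K-polystable limits of quartics are not complete intersections $X_{2,4}\subset\PP(1^5,2)$; (ii)~$X_{2,2,4}$ is K-polystable when the surface $S=\{g=h=0\}$ and the curve $\Delta=\{f=g=h=0\}$ are smooth; (iii)~the K-polystable $X_{2,2,4}$ that are not of type $X_{2,4}$ form a closed subset of the K-moduli space. The first follows from symmetry alone. The other two follow from one identity, which equates $\beta$-invariants on the $3$-fold with $\beta$-invariants on the pair $(S,\frac1{16}\Delta)$.
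\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{Fano variety} is a normal complex projective variety whose anticanonical class is an ample $\QQ$-Cartier divisor. The K-polystable Fano varieties of given dimension and anticanonical volume are the closed points of a projective scheme, the \emph{K-moduli space}; see~\cite{LXZ,Xu}. We are concerned with the space $\Kps$ for dimension~$3$ and volume~$4$, which contains the smooth quartic $3$-folds.

\subsection{Limits of quartic $3$-folds}
A smooth Fano $3$-fold of Picard rank $1$ and volume $4$ is a quartic or a double cover of a quadric. Both kinds are $(2,4)$-complete intersections in $\PP(1^5,2)$. The main theorem of Abban, Cheltsov, Kasprzyk, Liu and Petracci shows that this description does not extend to the boundary of the moduli space.

\begin{mthm}[{\cite[Theorem~1]{ACKLP}}]\label{thm:A}
There are singular K-polystable Fano $3$-folds which can be smoothed to a quartic $3$-fold but are not $(2,4)$-complete intersections in $\PP(1^5,2)$.
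\end{mthm}

Their examples live in $\PP(1^5,2^2)$, with coordinates $x_0,\dots,x_4$ of degree $1$ and $y_0,y_1$ of degree~$2$. Given a quartic $f$ and quadrics $g,h$ in the $x_i$, put
\begin{equation}\label{eq:models}
\begin{aligned}
S&=\{g=h=0\}\subset\PP^4,\\
\Delta&=\{f=g=h=0\}\subset\PP^4,\\
X&=\{y_0y_1=f,\ g=h=0\}\subset\PP(1^5,2^2).
\end{aligned}
\end{equation}

\begin{mthm}[{\cite[Theorem~4.1]{ACKLP}}]\label{thm:B}
If $S$ is a smooth surface and $\Delta$ is a smooth curve, then $X$ is K-polystable. Each such $X$ is an example for Theorem~\ref{thm:A}.
\end{mthm}

As in~\cite{ACKLP}, a $(2,2,4)$-complete intersection in $\PP(1^5,2^2)$ is called \emph{pure} if it is not a $(2,4)$-complete intersection in $\PP(1^5,2)$.

\begin{mthm}[{\cite[Theorem~2]{ACKLP}}]\label{thm:C}
The points of $\Kps$ represented by pure $(2,2,4)$-complete intersections form a closed subset.
\end{mthm}

The purpose of this note is to give simpler proofs of all three theorems. No result of~\cite{ACKLP} is used.

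\subsection{Overview of the proof}
For Theorem~\ref{thm:A} we take
\[
x_1x_2=x_3x_4=x_0^2,\qquad y_0y_1=x_0^4.
\]
This $3$-fold has so many automorphisms that no divisorial valuation is invariant under all of them. The equivariant criterion for K-polystability then leaves nothing to check (\S\ref{sec:toric}).

For the other two theorems we use the group $G=\CC^*\rtimes\ZZ/2\ZZ$, which rescales and exchanges $y_0$ and $y_1$. A $G$-invariant valuation $w$ on $X$ is determined by its restriction $v$ to $S$. Splitting the anticanonical ring of $X$ into weight spaces gives
\begin{equation}\label{eq:identity}
\beta_X(w)=A_S(v)-\tfrac34S_S(v)-\tfrac1{16}v(\Delta)=\beta_{S,\frac1{16}\Delta}(v).
\end{equation}
Theorem~\ref{thm:B} is then the inequality $\frac34+\frac1{16}<1$ (\S\ref{sec:family}). For Theorem~\ref{thm:C} we take the limit of the surface pairs along a curve, show by counting sections that the limit surface is Gorenstein, and extend the equations $f,g,h$ (\S\ref{sec:moduli}).

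\subsection{Connection to earlier work}
The varieties~\eqref{eq:models}, the group $G$, the coefficient $\frac1{16}$, and the plan of deducing Theorem~\ref{thm:C} from a volume bound on surface pairs all come from~\cite{ACKLP}. So does the toric example, which is \cite[Remark~2.2(2)]{ACKLP} with the variables renamed. The toric examples are treated there by computing with polytopes. The symmetry argument we use instead goes back to Batyrev--Selivanova~\cite{BS}.

The main simplification concerns Theorems~\ref{thm:B} and~\ref{thm:C}. In~\cite{ACKLP}, Theorem~\ref{thm:B} is proved for general $X$ by Abban--Zhuang estimates, and for all $X$ by combining cyclic covers, the cone construction, degeneration and interpolation. Theorem~\ref{thm:C} needs in addition a second double cover, a study of iterated special degenerations, a morphism of moduli spaces built from two $\boldsymbol{\mu}_2$-gerbes, and the equality case of Liu's volume inequality~\cite{Liu}. None of these is needed here.

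The closest analogue of~\eqref{eq:identity} that we know is due to Mallory~\cite[Theorem~1.1]{Mallory}, who compares the K-stability of a smooth Casagrande--Druel variety~\cite{CDGFKM} with that of a pair $(V,aB)$. He uses Abban--Zhuang estimates, and records that another proof follows from work of Wang~\cite{Wang}. His hypotheses are that $V$ and $B$ are smooth, $B\sim_\QQ2L$ and $-K_V\sim_\QQ rL$ with $r>1$. Our situation corresponds to $r=\frac12$, and we must allow singular pairs. Computing with torus-invariant valuations one weight space at a time is a known technique; see~\cite{Li} for cones and~\cite[\S5]{Kim} for certain hypersurfaces.

\subsection*{Notation and conventions}
A \emph{divisorial valuation} is a positive rational multiple of $\ord_E$, for a prime divisor $E$ over the variety. Let $(Y,B)$ be a klt log Fano pair and $L=-(K_Y+B)$. We write $A_{Y,B}(v)$ for the log discrepancy, and set
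\[
S_{Y,B}(v)=\frac1{\vol(L)}\int_0^\infty\vol(L;v\geq t)\,dt,\qquad \beta_{Y,B}(v)=A_{Y,B}(v)-S_{Y,B}(v).
\]
We omit $B$ when it is zero. Suppose that $mL$ is Cartier, and let $\sigma_m$ be the sum of the values of $v$ on a basis of $H^0(Y,mL)$ compatible with the filtration by $v$. Then
\begin{equation}\label{eq:limit}
S_{Y,B}(v)=\lim_{m\to\infty}\frac{\sigma_m}{m\,h^0(Y,mL)}
\end{equation}
by~\cite[Corollary~3.6]{BJ}.

A non-trivial one-parameter subgroup $\lambda$ of $\Aut(Y,B)$ defines a valuation $\wt_\lambda$. Its value on a ratio $s/s'$ of sections of $mL$ is the lowest weight occurring in $s$ minus the lowest weight occurring in $s'$. Positive multiples of such valuations are said to be \emph{of product type}. We use the valuative criterion of Fujita and Li in its equivariant form.

\begin{theorem}[\cite{Fujita,Li,Zhuang}]\label{thm:criterion}
Let $(Y,B)$ be a klt log Fano pair and let $H\subset\Aut(Y,B)$ be a reductive subgroup, possibly trivial.
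\begin{enumerate}
\item $(Y,B)$ is K-semistable if and only if $\beta_{Y,B}(v)\geq0$ for all $H$-invariant divisorial valuations~$v$.
\item $(Y,B)$ is K-polystable if and only if, in addition, each such $v$ with $\beta_{Y,B}(v)=0$ is of product type.
\end{enumerate}
\end{theorem}

See \cite[Theorem~1.1 and Corollary~4.14]{Zhuang}. For~(2), recall that on a K-semistable pair the non-trivial normal test configurations with vanishing Futaki invariant are special~\cite[Theorem~7]{LX}, and correspond to the divisorial valuations with $\beta=0$~\cite[Theorem~4.1]{BX}.

Finally, let $w$ be a valuation invariant under a torus, and let $\psi_1,\dots,\psi_r$ be eigenfunctions with distinct characters. Each $\psi_i$ is a linear combination of translates of $\psi_1+\dots+\psi_r$, so
\begin{equation}\label{eq:min}
w(\psi_1+\dots+\psi_r)=\min_i w(\psi_i).
\end{equation}

\section{The models}\label{sec:models}

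By adjunction, a normal $(2,2,4)$-complete intersection in $\PP(1^5,2^2)$ has anticanonical sheaf $\cO(1)$ and volume $4$. Likewise, a family of such complete intersections over a smooth base is flat with relative anticanonical sheaf $\cO(1)$, so it is a $\QQ$-Gorenstein family.

In the notation of~\eqref{eq:models}, assume that $S$ is a normal surface and that $f$ does not vanish identically on $S$. Then $R=\CC[x_0,\dots,x_4]/(g,h)$ is the anticanonical ring of $S$, a normal Cohen--Macaulay domain, and $\Delta\sim-4K_S$. We have $X=\Proj\tR$, where
\begin{equation}\label{eq:weights}
\tR=R[y_0,y_1]/(y_0y_1-f)=R\oplus\bigoplus_{k\geq1}\big(y_0^kR\oplus y_1^kR\big).
\end{equation}
Up to isomorphism $X$ depends only on the pair $(S,\Delta)$, because a rescaling of $f$ can be absorbed into~$y_0$. Let $p_i\in X$ be the point at which $y_i$ is the only non-zero coordinate.

\begin{lemma}\label{lem:models}
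\leavevmode
\begin{enumerate}
\item $X$ is a Fano $3$-fold of volume $4$ with anticanonical ring $\tR$.
\item $X$ is not Gorenstein at $p_0$ and $p_1$. In particular it is singular and pure.
\item $X$ has a $\QQ$-Gorenstein deformation to a smooth quartic $3$-fold.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of \textup{(1)}]
Inverting $y_i$ in $\tR$ gives the normal domain $R[y_i^{\pm1}]$, which contains $\tR$ by~\eqref{eq:weights}. The locus $y_0=y_1=0$ has codimension $2$ in $\Spec\tR$, and $\tR$ is a complete intersection. So $\tR$ is normal by Serre's criterion, and the claim follows from adjunction.
\end{proof}

\begin{proof}[Proof of \textup{(2)}]
The chart $y_i\neq0$ of $X$ is $\Spec R^{\mathrm{even}}$, with vertex $p_i$. On it $\omega_X=\cO_X(-1)$ corresponds to the module $R^{\mathrm{odd}}$, which needs $\dim R_1=5$ generators at the vertex. On the other hand, $\PP(1^5,2)$ has only one singular point, so a complete intersection in it has at most one non-Gorenstein point.
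\end{proof}

\begin{proof}[Proof of \textup{(3)}]
Let $q$ define a smooth quartic in $\PP^4$, and consider the family
\[
y_0y_1=(1-t)f+t(gh-q),\qquad g=ty_0,\qquad h=ty_1.
\]
The fibre at $t=0$ is $X$. For $t\neq0$ we can eliminate $y_0$ and $y_1$ and obtain a quartic. This quartic is $\{q=0\}$ when $t=1$, so it is smooth for all but finitely many $t$.
\end{proof}

\section{A toric example}\label{sec:toric}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let
\[
X=\{x_1x_2=x_0^2,\ \ x_3x_4=x_0^2,\ \ y_0y_1=x_0^4\}\subset\PP(1^5,2^2).
\]
The surface $S$ is normal, since it is covered by the charts $x_i\neq0$ for $1\leq i\leq4$ and each of them is a quadric cone. By Lemma~\ref{lem:models}, it remains to prove that $X$ is K-polystable.

The group $H=(\CC^*\rtimes\ZZ/2\ZZ)^3$ acts on $X$ by rescaling with opposite weights, and by exchanging, the two members of each of the pairs $(x_1,x_2)$, $(x_3,x_4)$ and $(y_0,y_1)$. The chart $x_0\neq0$ is a dense orbit of $(\CC^*)^3$, with coordinates
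\[
z_1=x_1/x_0,\qquad z_2=x_3/x_0,\qquad z_3=y_0/x_0^2.
\]
So $X$ is toric, and therefore klt~\cite[Corollary~11.4.25]{CLS}.

Let $w$ be an $H$-invariant valuation. The $i$th exchange sends $z_i$ to $z_i^{-1}$, so $w(z_i)=0$. By~\eqref{eq:min}, $w$ vanishes on every non-zero polynomial in $z_1,z_2,z_3$, which means that $w$ is trivial. Thus $X$ has no $H$-invariant divisorial valuation, and it is K-polystable by Theorem~\ref{thm:criterion}.
\end{proof}

\section{The infinite family}\label{sec:family}

\subsection{Statement}
In this section $S$ has at worst Du Val singularities and $f$ is non-zero on $S$. The group $G=\CC^*\rtimes\ZZ/2\ZZ$ acts on $X$ by $(y_0,y_1)\mapsto(\tau y_0,\tau^{-1}y_1)$ and $(y_0,y_1)\mapsto(y_1,y_0)$. It fixes the subfield $\CC(S)\subset\CC(X)$ pointwise.

\begin{prop}\label{prop:identity}
The $3$-fold $X$ is klt. A $G$-invariant valuation $w$ on $X$ is determined by its restriction $v$ to $\CC(S)$. If $w$ is divisorial then so is $v$, and
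\[
A_X(w)=A_S(v),\qquad S_X(w)=\tfrac34S_S(v)+\tfrac1{16}v(\Delta).
\]
\end{prop}

Since $-(K_S+\frac1{16}\Delta)\sim_\QQ-\frac34K_S$, these two formulae give the identity~\eqref{eq:identity}.

\subsection{Invariant valuations}
For a non-zero linear form $x$ in $x_0,\dots,x_4$, let $S_x\subset S$ and $X_x\subset X$ be the affine open sets where $x\neq0$. Put $z=y_0/x^2$, $z'=y_1/x^2$ and $\varphi=f/x^4$. Then
\[
X_x=\{zz'=\varphi\}\subset S_x\times\bA^2,\qquad\CC(X)=\CC(S)(z).
\]

\begin{proof}[Proof of Proposition~\ref{prop:identity}]
\emph{Step 1: the valuations.}
Let $w$ be a $\CC^*$-invariant valuation on $X$ and let $v$ be its restriction to $\CC(S)$. By~\eqref{eq:min},
\begin{equation}\label{eq:gauss}
w\Big(\sum_i a_iz^i\Big)=\min_i\big\{v(a_i)+i\,w(z)\big\}\qquad\text{for }a_i\in\CC(S).
\end{equation}
If $w$ is divisorial, then $v$ is divisorial or trivial~\cite[Lemma~4.1]{BHJ}.

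If $w$ is $G$-invariant, then $w(z)=w(z')=\frac12v(\varphi)$, so $v$ determines $w$. Choose $x$ not vanishing identically on the centre of $v$. Then
\begin{equation}\label{eq:half}
w(z)=w(z')=\tfrac12v(\Delta)\geq0,
\end{equation}
so $w$ has a centre on $X_x$.

\smallskip
\emph{Step 2: log discrepancies.}
Let $w$ be any $\CC^*$-invariant divisorial valuation with a centre on $X_x$. The numbers $b=w(z)$ and $w(z')$ are non-negative and have sum $v(\varphi)$. If $v$ were trivial, then $b=0$ and $w$ would be trivial by~\eqref{eq:gauss}. Hence $v=c\ord_F$, where $c>0$ and $F$ is a prime divisor on a resolution $S'$ of $S_x$. By~\eqref{eq:gauss}, $w$ is the monomial valuation on $S'\times\bA^1_z$ with weight $c$ along $F\times\bA^1$ and weight $b$ along $S'\times\{0\}$.

Let $\Omega$ generate the canonical sheaf of $S_x$. The form
\[
\eta=\Omega\wedge\frac{dz}{z}=-\Omega\wedge\frac{dz'}{z'}
\]
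generates the canonical sheaf of $X_x$ wherever $z\neq0$ or $z'\neq0$. The complement has codimension $2$, so $\eta$ generates it everywhere. On $S'\times\bA^1$ the form $\eta$ has order $A_S(F)-1$ along $F\times\bA^1$, and a simple pole along $S'\times\{0\}$. Therefore
\[
A_X(w)=(c+b)+c\big(A_S(F)-1\big)-b=A_S(v)>0.
\]
Every exceptional divisor of a $\CC^*$-equivariant log resolution is invariant, so $X_x$ is klt. The only points of $X$ lying in no $X_x$ are $p_0$ and $p_1$. Near them $X$ is the affine cone over $(S,-2K_S)$, which is klt by~\cite[Lemma~3.1]{Kollar}.

\smallskip
\emph{Step 3: $S$-invariants.}
Let $w$ be $G$-invariant and divisorial, and choose $x$ as in Step~1. Trivialising by powers of $x$, we get from~\eqref{eq:half} that
\[
w(y_i^ks)=v(s)+\tfrac k2v(\Delta)\qquad\text{for }s\in R_j.
\]
The summands of~\eqref{eq:weights} have distinct $\CC^*$-weights. So by~\eqref{eq:min} we obtain a basis of $\tR_m$ compatible with $w$ by taking bases of the spaces $R_{m-2k}$ compatible with $v$, and multiplying them by $y_0^k$ and by $y_1^k$.

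Let $N_j=\dim R_j=2j^2+2j+1$, and let $\sigma_j$ be the sum of the values of $v$ on the chosen basis of $R_j$. By~\eqref{eq:limit} on $S$, we have $\sigma_j=(S_S(v)+o(1))\,jN_j$. By~\eqref{eq:limit} on $X$, with $m$ even,
\[
S_X(w)=\lim_{m\to\infty}
\frac{\sum_{|k|\leq m/2}\Big(\sigma_{m-2|k|}+\frac{|k|}2\,v(\Delta)\,N_{m-2|k|}\Big)}{m\sum_{|k|\leq m/2}N_{m-2|k|}}.
\]
These are Riemann sums in the variable $t=1-2|k|/m$. Hence
\[
S_X(w)=3\int_0^1t^2\Big(t\,S_S(v)+\frac{1-t}4\,v(\Delta)\Big)dt=\frac34S_S(v)+\frac1{16}v(\Delta).\qedhere
\]
\end{proof}

\subsection{K-stability of the models}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $v$ be a divisorial valuation on $S$. A smooth intersection of two quadrics in $\PP^4$ is K-semistable (see~\cite{AGP} or~\cite[Corollary~1.4]{Zhuang}), so $S_S(v)\leq A_S(v)$. The pair $(S,\Delta)$ is log smooth, so $v(\Delta)\leq A_S(v)$. Thus
\begin{equation}\label{eq:positive}
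\beta_{S,\frac1{16}\Delta}(v)\geq\Big(1-\frac34-\frac1{16}\Big)A_S(v)>0.
\end{equation}
By~\eqref{eq:identity}, $\beta_X$ is positive on all $G$-invariant divisorial valuations, and $X$ is K-polystable by Theorem~\ref{thm:criterion}. The second assertion is Lemma~\ref{lem:models}.
\end{proof}

For the limits in the next section we must also allow $\beta$ to vanish.

\begin{cor}\label{cor:polystable}
If $(S,\frac1{16}\Delta)$ is a K-polystable log Fano pair, then $X$ is K-polystable.
\end{cor}

\begin{proof}
Let $w$ be a $G$-invariant divisorial valuation on $X$, with restriction $v$. Then $\beta_X(w)\geq0$ by~\eqref{eq:identity}. Suppose that equality holds. By Theorem~\ref{thm:criterion} for the pair, $v=c\wt_\lambda$ for some $c>0$ and some one-parameter subgroup $\lambda$ of $\Aut(S,\Delta)$.

The group $\lambda$ acts on the anticanonical ring $R$, and $f$ is an eigenvector. After replacing $\lambda$ by $\lambda^2$, we may assume that the weight of $f$ is even. Giving each of $y_0$ and $y_1$ half of this weight defines a one-parameter subgroup $\widetilde\lambda$ of $\Aut(X)$ which commutes with $G$. The valuation $c\wt_{\widetilde\lambda}$ is then $G$-invariant and restricts to $v$, so it equals $w$ by Proposition~\ref{prop:identity}. Thus $w$ is of product type, and Theorem~\ref{thm:criterion} applies.
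\end{proof}

\section{Limits in the K-moduli space}\label{sec:moduli}

\subsection{The limit surfaces}
We recall from~\cite[Proposition~3.10]{KSB} that a klt surface singularity with a $\QQ$-Gorenstein smoothing is either Du Val or a cyclic quotient singularity $\frac1{dn^2}(1,dna-1)$ with $n\geq2$ and $\gcd(a,n)=1$. In the second case the group has order at least $4$, and the order is $4$ only for $\frac14(1,1)$.

The volume estimate in the next proof is that of Fujita and Liu~\cite{FujitaVol,Liu}. The borderline case $\frac14(1,1)$ is excluded by the inequality $5>3$.

\begin{lemma}\label{lem:DuVal}
Let $\cS\to C$ be a $\QQ$-Gorenstein family of klt del Pezzo surfaces of degree $4$ over a smooth curve, with smooth general fibre. Suppose that a fibre $S_0$ satisfies $A_{S_0}(u)\geq\frac34S_{S_0}(u)$ for every divisorial valuation $u$. Then $S_0$ has at worst Du Val singularities.
\end{lemma}

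\begin{proof}
Suppose not. Then $S_0$ has a point $\CC^2/\Gamma$ as in the second case above, so $|\Gamma|\geq4$. Let $\xi_1,\xi_2$ be coordinates on $\CC^2$, and let $u$ be the divisorial valuation on $S_0$ given by the order of vanishing at the origin of $\CC^2$. The quotient map is \'etale in codimension $1$, so $A_{S_0}(u)=2$. A section $s$ of $-mK_{S_0}$ pulls back to a $\Gamma$-invariant tensor $\psi\cdot(\partial_{\xi_1}\wedge\partial_{\xi_2})^{m}$, and $u(s)=\ord_0\psi$.

If $|\Gamma|$ divides $m$, then $\psi$ is invariant. So the inequality $u(s)\geq tm$ imposes at most $(tm)^2/(2|\Gamma|)+O(m)$ linear conditions on $s$. Hence
\[
V(t)\coloneqq\vol(-K_{S_0};u\geq t)\geq4-\frac{t^2}{|\Gamma|}\geq4-\frac{t^2}4.
\]

We claim that $V(t)>0$ for some $t>4$. This is clear if $|\Gamma|>4$, so assume that the point is $\frac14(1,1)$. The reflexive sheaf $\cO_\cS(-K_\cS)$ is flat over $C$, and its restriction to $S_0$ is torsion-free and so embeds in $\cO_{S_0}(-K_{S_0})$. By semicontinuity, $h^0(S_0,-K_{S_0})\geq5$. For $m=1$, all monomials in $\psi$ have degree congruent to $2$ modulo $4$, and only three monomials have degree $2$. So some non-zero section of $-K_{S_0}$ has $u(s)\geq6$. As $-K_{S_0}$ is ample, it follows that $V(t)>0$ for all $t<6$, proving the claim.

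Since $V$ is non-increasing, we conclude that
\[
S_{S_0}(u)>\frac14\int_0^4\Big(4-\frac{t^2}4\Big)dt=\frac83=\frac43A_{S_0}(u).
\]
This contradicts the hypothesis.
\end{proof}

\subsection{The limit $3$-folds}
We use the properness of K-moduli of log Fano pairs in the following form; see~\cite[Theorem~1.3]{LXZ} and~\cite[Theorem~A.8]{AHLH}. After a finite base change, a family of K-semistable log Fano pairs over a punctured smooth curve extends to a family of log Fano pairs whose central fibre is K-polystable.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $Z\subset\Kps$ be the locus of pure $(2,2,4)$-complete intersections. Let $U$ be the open set of triples $(f,g,h)$ for which $S$ is a smooth surface and $\Delta$ is a smooth curve. By Theorem~\ref{thm:B}, the $3$-folds~\eqref{eq:models} define a morphism $\mu\colon U\to\Kps$. We prove that $Z=\overline{\mu(U)}$.

\smallskip
\emph{Step 1: $Z\subset\overline{\mu(U)}$.}
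Let $X'$ be pure and K-polystable. Neither of its quadrics involves $y_0$ or $y_1$, since otherwise we could eliminate a variable and $X'$ would not be pure. Join the equations of $X'$ by a line to the equations~\eqref{eq:models} of some point of $U$. At a general point of this line, the part of the quartic that is quadratic in $y_0,y_1$ is non-degenerate. Completing the square and changing $y_0,y_1$ linearly puts the equations in the form~\eqref{eq:models}, and the resulting triple lies in $U$ because $U$ is open. So $X'$ is a fibre of a $\QQ$-Gorenstein family whose general fibre comes from $U$. Hence $[X']\in\overline{\mu(U)}$.

\smallskip
\emph{Step 2: $\overline{\mu(U)}\subset Z$.}
Let $P\in\overline{\mu(U)}$. Choose a smooth pointed curve $(C,0)$ and a morphism $C\smallsetminus\{0\}\to U$ whose composite with $\mu$ extends to $C$ and sends $0$ to $P$. We shrink $C$ around $0$ whenever necessary.

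The pairs $(S_t,\frac1{16}\Delta_t)$ for $t\neq0$ are K-semistable by~\eqref{eq:positive}. After a finite base change they extend to a family $\pi\colon(\cS,\frac1{16}\cD)\to C$ with K-polystable central fibre $(S_0,\frac1{16}\Delta_0)$. The relation $\cD\sim-4K_{\cS/C}$ holds over the generic point, and it extends over $0$ because $S_0$ is integral. As $K_\cS+\frac1{16}\cD$ is $\QQ$-Cartier, so is $K_\cS$. For every divisorial valuation $u$ on $S_0$, K-semistability gives
\[
A_{S_0}(u)\geq A_{S_0,\frac1{16}\Delta_0}(u)\geq\tfrac34S_{S_0}(u).
\]
So $S_0$ has at worst Du Val singularities by Lemma~\ref{lem:DuVal}, and $\cS$ is Gorenstein.

The anticanonical ring of a Du Val del Pezzo surface of degree $4$ is the quotient of $\CC[x_0,\dots,x_4]$ by two quadrics~\cite[Theorem~4.4]{HW}. By Kawamata--Viehweg vanishing, the sheaves $\pi_*\cO_\cS(-mK_{\cS/C})$ for $m\geq0$ are locally free and commute with base change. We can therefore lift the generators $x_i$ and the two quadrics from $S_0$ to the family, and write the equation of $\cD$ as a quartic in the $x_i$. This gives forms $f_t,g_t,h_t$, regular in $t\in C$, such that
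\[
S_t=\{g_t=h_t=0\},\qquad\Delta_t=\{f_t=g_t=h_t=0\}
\]
for all $t$, including $t=0$.

The $3$-folds $X_t=\{y_0y_1=f_t,\ g_t=h_t=0\}$ form a $\QQ$-Gorenstein family over $C$. For $t\neq0$ they are isomorphic to the $3$-folds we started with, since $X_t$ depends only on $(S_t,\Delta_t)$. The central fibre $X_0$ is K-polystable by Corollary~\ref{cor:polystable}, and pure by Lemma~\ref{lem:models}. As $\Kps$ is separated, $P=[X_0]\in Z$.
\end{proof}

\begin{remark}
The proof shows that $Z$ is irreducible, and that each of its points is a $3$-fold~\eqref{eq:models} for which $S$ has at worst Du Val singularities and $(S,\frac1{16}\Delta)$ is K-polystable. By Lemma~\ref{lem:models}(3) and the openness of K-semistability~\cite{Xu}, $Z$ lies in the connected component of $\Kps$ that contains the smooth quartics. For the wall crossing of the pairs $(S,c\Delta)$, which is not needed above, see~\cite[\S5]{ACKLP}.
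\end{remark}

\end{document}
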